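\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\MS}{\mathcal{MS}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\R}{\mathrm R}
\newcommand{\sph}{\mathrm S}
\newcommand{\K}{\mathrm K}
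\newcommand{\Th}{\mathrm{Th}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\SmQP}{\mathrm{SmQP}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\fet}{\mathrm{f\acute et}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Sift}{\mathrm{Cat}_\infty^{\mathrm{sift}}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bl}{Bl}

\title{Stable motivic norms, with and without homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann and Hoyois attach an unstable motivic norm functor to every finite locally free morphism $p$, and they extend it to $\A^1$-invariant motivic spectra when $p$ is étale. We remove the hypothesis of $\A^1$-invariance, and we determine exactly when the norm stabilizes. It extends to the $\infty$-category $\MS$ of Annala, Hoyois, and Iwasa if and only if $p$ is étale. It extends to $\SH$ if and only if the residue field extensions of $p$ are separable and the number of points in its geometric fibers is locally constant. As applications, we show that the non-$\A^1$-invariant $\K$-theory and algebraic cobordism spectra are normed.
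\end{abstract}

\maketitle

\section{Introduction}

This paper constructs norm functors for motivic spectra that need not be $\A^1$-invariant, and finds the exact range of morphisms along which stable norms exist.

\subsection{Norm functors}

For a scheme $S$, let $\cP(S)$ be the $\infty$-category of presheaves of pointed spaces on smooth quasi-projective $S$-schemes that take finite sums to products. If $p\colon T\to S$ is finite locally free, Bachmann and Hoyois \cite{BH}, building on work of Voevodsky, extend the Weil restriction $\R_p$ to a symmetric monoidal functor $p_\otimes\colon\cP(T)\to\cP(S)$. Their main construction stabilizes it to a functor $\SH(T)\to\SH(S)$ when $p$ is étale. It has since been carried over to stacks \cite{Bac} and to spectra with framed transfers \cite{Shin}, always with $\A^1$ contracted.

The $\K$-theory of singular schemes is not $\A^1$-invariant, and neither are Hodge, crystalline, or syntomic cohomology. These theories live in the larger $\infty$-category $\MS(S)$ of Annala, Hoyois, and Iwasa \cite{AI,AHI1,AHI2}, where $\A^1$-invariance is weakened to excision for smooth blowups. Norms are available for localizing invariants (see \cite[\S15]{BH} and, equivariantly, \cite{HR}), but to our knowledge they have not been constructed on $\MS$.

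\begin{theorem}\label{thm:A}
Let $p\colon T\to S$ be finite locally free. The following are equivalent:
\begin{enumerate}
\item $\Sigma^\infty p_\otimes\colon\cP(T)\to\MS(S)$ extends to a symmetric monoidal functor $\MS(T)\to\MS(S)$;
\item $\Sigma^\infty p_\otimes(\PP^1,\infty)$ is invertible in $\MS(S)$;
\item $p$ is étale.
\end{enumerate}
In this case exactly one such extension $p_\otimes$ preserves sifted colimits, and $p_\otimes\Th(V)\simeq\Th(\R_pV)$ for every vector bundle $V$ on $T$. These extensions form a functor
\[
\MS^\otimes\colon\Span(\Sch,\all,\fet)\to\CAlg(\Sift),
\]
they satisfy the distributivity law, and $\A^1$-localization is a natural transformation $\MS^\otimes\to\SH^\otimes$.
\end{theorem}

The stable norms of \cite{BH} are thus the $\A^1$-localizations of ours.

\subsection{Nonétale morphisms}

In $\SH$, étaleness is not necessary: a universal homeomorphism with a section has a stable norm \cite[Remark 4.7]{BH}. On the other hand, certain ramified covers of a trait have none \cite[Remark 4.8]{BH}. We close the gap between these examples, also with coefficients.

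\begin{theorem}\label{thm:B}
Let $p\colon T\to S$ be finite locally free and let $\Lambda\subset\mathbb Q$ be a subring. The following are equivalent:
\begin{enumerate}
\item $\Sigma^\infty p_\otimes\colon\cP(T)\to\SH(S)_\Lambda$ extends to a symmetric monoidal functor $\SH(T)_\Lambda\to\SH(S)_\Lambda$;
\item $\Sigma^\infty p_\otimes(\A^1/\Gm)$ is dualizable in $\SH(S)_\Lambda$;
\item the number of points in the geometric fibers of $p$ is locally constant on $S$, and whenever $\kappa(t)/\kappa(p(t))$ is inseparable, its characteristic is invertible in $\Lambda$.
\end{enumerate}
In this case exactly one such extension preserves sifted colimits. It is $p'_\otimes q_*$, for a factorization $p=p'\circ q$ with $p'$ finite étale and $q$ a universal homeomorphism.
\end{theorem}

For example, a finite field extension has an integral stable norm if and only if it is separable, and it always has one after inverting the exponential characteristic.

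\subsection{Examples of normed spectra}

As in \cite[Definition 7.1]{BH}, a \emph{normed spectrum} in $\MS$ over $\Sch$ is a section of $\MS^\otimes$ that is cocartesian over backward morphisms. Let $\KGL$ and $\MGL$ be the non-$\A^1$-invariant spectra of \cite{AI,AHI1}. In particular, $\KGL$ represents nonconnective $\K$-theory and not its homotopy invariant approximation.

\begin{theorem}\label{thm:C}
Both $\KGL$ and $\MGL$ admit structures of normed spectra in $\MS$ over $\Sch$.
\end{theorem}

We do not compare the resulting $\mathrm E_\infty$-structure on $\MGL$ with the one in \cite{AHI1}.

\subsection{Summary of the construction}

The method of \cite{BH} meets three obstacles in $\MS$. Weil restriction does not preserve blowup squares. The sphere $\PP^1$ is neither $\A^1/\Gm$ nor a suspension, so the computation of its norm does not apply. Finally, the cyclic permutation of $(\PP^1)^{\wedge n}$ is not known to be trivial before $\PP^1$ is inverted, so the universal property of stabilization that is used there is unavailable.

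We treat the first two by isotropy separation, borrowed from equivariant homotopy theory, where geometric fixed points turn the norm into an exact functor \cite{HHR}. After killing the schemes over which $T$ decomposes, $p_\otimes$ preserves colimits. The norm of a quotient $X/Z$ is then computed by a moduli space of maps to $X$ that meet $Z$ along a Cartier divisor pulled back from the base. This moduli space does not change when $Z$ is blown up, and for a projective bundle it is open in another projective bundle. The third obstacle is removed by Nakayama's lemma in the group ring of a perfect group.

\subsection{Standing assumptions}

Schemes are classical, quasi-compact, and quasi-separated, and smooth morphisms are finitely presented. We do not treat derived base schemes. We write $\Sift$ for the $\infty$-category of $\infty$-categories with sifted colimits and functors preserving them. We often omit $\Sigma^\infty$.

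\section{Preliminaries}

\subsection{Unstable norms}\label{sub:unstable}

We use the following results of \cite[\S3 and \S6.1]{BH}, for $p\colon T\to S$ finite locally free.

The functor $p_\otimes\colon\cP(T)\to\cP(S)$ preserves sifted colimits, Nisnevich equivalences, and motivic equivalences, and $p_\otimes(X_+)=(\R_pX)_+$. It is the smash product if $p$ is a fold map, and it is $p_*$ if $p$ is a universal homeomorphism. Norms and pullbacks form a functor $\cP^\otimes$ from spans with finite locally free forward leg to $\CAlg(\Sift)$.

If $Y\subset X$ is an open immersion in $\SmQP_T$, there is a Nisnevich equivalence
\begin{equation}\label{eq:quot}
p_\otimes(X/Y)\simeq\R_pX/Y',
\end{equation}
where $Y'(U)$ is the set of $s\colon U_T\to X$ such that $s^{-1}(Y)\to U$ is surjective \cite[Corollary 3.11]{BH}. If $p$ is étale and $Y=X\smallsetminus Z$, then $Y'=\R_pX\smallsetminus\R_pZ$ \cite[Proposition 3.13]{BH}. In particular, the Nisnevich sheaves $\sph^V=V/(V\smallsetminus0)$ then satisfy $p_\otimes\sph^V\simeq\sph^{\R_pV}$. These are identifications between sheaves of sets that are quotients of $(\R_pX)_+$, so they are compatible with base change and with disjoint unions in $T$.

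\subsection{Motivic spectra}\label{sub:MS}

The $\infty$-category $\MS(S)$ is obtained by inverting $\PP^1=(\PP^1,\infty)$ in the $\infty$-category of Nisnevich sheaves of spectra on smooth $S$-schemes that take smooth blowup squares to cartesian squares \cite{AHI2}. These conditions are Zariski-local, so we may work with $\SmQP_S$. Hence, if $\cD\in\CAlg(\PrL)$ is stable, a morphism $\cP(S)\to\cD$ in $\CAlg(\PrL)$ factors through $\MS(S)$ if and only if it inverts Nisnevich equivalences, sends blowup squares to pushouts, and sends $\PP^1$ to an invertible object. The assignment $S\mapsto\MS(S)$ is a Nisnevich sheaf. For $f$ smooth, $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula.

For a vector bundle $V$, let $\bar V$ be the bundle of lines in $V\oplus\cO$, let $V_\infty=\bar V\smallsetminus V$, and let $\Th(V)=\bar V/V_\infty$. There is a collapse map
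\[
\iota_V\colon\Th(V)\to\bar V/(\bar V\smallsetminus0)\simeq\sph^V.
\]
We need three facts in $\MS(S)$.
\begin{enumerate}
\item[(M1)] $\Th(V)$ is invertible, and there is a natural equivalence $\Th(V)\otimes\Th(V')\simeq\Th(V\oplus V')$ over $\sph^{V\oplus V'}$. It comes from a zigzag of blowups with centers in the boundary \cite[\S3]{AHI1}, which is the identity on $V\times_SV'$.
\item[(M2)] $\iota_V$ has a retraction. Indeed, $\bar V\smallsetminus0$ is a line bundle over $V_\infty$ with projective closure $\Bl_0\bar V$. By $\PP$-homotopy invariance for its tautological section, the map $(\bar V\smallsetminus0)/V_\infty\to\Th(V)$ is null \cite[Theorem 4.1 and Proposition 4.9]{AHI1}.
\item[(M3)] If $X$ is finite étale over $S$, then $X_+$ is dualizable. This is a case of Atiyah duality \cite[Theorem 1.1]{AHI2}.
\end{enumerate}

\subsection{A universal property for sifted colimits}

Call $\cC\in\CAlg(\PrL)$ \emph{compact} if it is compactly generated and its compact objects are closed under finite tensor products. Call $X\in\cC$ \emph{symmetric} if the cyclic permutation of $X^{\otimes n}$ is homotopic to the identity for some $n\geq2$. If $\cC$ and $X$ are compact and $X$ is symmetric, then $\cC\to\cC[X^{-1}]$ is the initial morphism in $\CAlg(\Sift)$ that makes $X$ invertible, and $\cC[X^{-1}]$ is the telescope of $X\otimes-$ \cite[Lemma 4.1 and its proof]{BH}.

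In the stable case, symmetry can always be arranged. The argument is familiar from Cohn localization of group rings (cf.\ \cite{Dwyer}).

\begin{lemma}\label{lem:sym}
Let $\cC$ be stable and compact, and let $X\in\cC$ be compact. There is a symmetric monoidal Bousfield localization $L\colon\cC\to\cC'$ such that $\cC'$ is compact, $LX$ is compact and symmetric, and $\cC[X^{-1}]\simeq\cC'[(LX)^{-1}]$.
\end{lemma}

\begin{proof}
Let $I\subset\Z[A_5]$ be the augmentation ideal, with $\Z$-basis $x_1,\dots,x_m$. As $A_5$ is perfect, $I=I^2$, so $x_i=\sum_ja_{ij}x_j$ with $a_{ij}\in I$. The action of $A_5$ on $Y=X^{\otimes5}$ turns these elements into maps $x\colon Y\to Y^m$ and $a\colon Y^m\to Y^m$ with $(1-a)x=0$.

Let $\cC'$ be the quotient of $\cC$ by the localizing tensor ideal generated by the cofiber of $1-a$. This ideal is generated by compact objects, so $\cC'$ and $LX$ are compact. In $\cC'$ we have $x=0$, so the $5$-cycle acts as the identity on $LY$.

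If a morphism out of $\cC$ in $\CAlg(\PrL)$ makes $X$ invertible, then $\pi_0\End(Y)$ becomes commutative. The group $A_5$ then acts trivially, so $a=0$ and the morphism factors through $L$. Thus $\cC[X^{-1}]$ and $\cC'[(LX)^{-1}]$ have the same universal property.
\end{proof}

Let $\cP^\st(S)=\cP(S)[(\sph^1)^{-1}]$ be the stabilization of $\cP(S)$.

\begin{proposition}\label{prop:univ}
The functor $\cP(S)\to\MS(S)$ is an epimorphism in $\CAlg(\Sift)$. A morphism $F\colon\cP(S)\to\cD$ in $\CAlg(\Sift)$ factors through it provided that:
\begin{enumerate}
\item $F(\sph^1)$ and $F(\PP^1)$ are invertible;
\item the extension $F^\st\colon\cP^\st(S)\to\cD$ inverts every map that becomes an equivalence in $\MS(S)$.
\end{enumerate}
Moreover, $\MS(S)$ is generated under sifted colimits by the objects $\Sigma^{-m}(\PP^1)^{\otimes-n}\otimes X_+$ with $X\in\SmQP_S$.
\end{proposition}

\begin{proof}
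Let $\cC$ be the $\infty$-category of Nisnevich sheaves of spectra with smooth blowup excision. It is a localization of $\cP^\st(S)$, and it is compact because the sheaf conditions involve only finite limits. Lemma~\ref{lem:sym} factors our functor as
\[
\cP(S)\to\cP^\st(S)\to\cC'\to\MS(S).
\]
The first and last functors invert a compact symmetric object. The middle one is a symmetric monoidal Bousfield localization $L$. A morphism in $\CAlg(\Sift)$ that inverts the $L$-equivalences factors uniquely through $L$, and the factorization preserves sifted colimits because colimits in $\cC'$ are computed by applying $L$. This proves the first two claims. The last follows from the description of the two inversions as telescopes.
\end{proof}

\begin{lemma}\label{lem:epi}
Let $F\colon\mathcal I\to\mathcal X$ be a functor and let $u_i\colon F(i)\to G_i$, $i\in\mathcal I$, be epimorphisms. Suppose that $u_jF(\alpha)$ factors through $u_i$ for every $\alpha\colon i\to j$. Then the $u_i$ extend uniquely to a natural transformation $F\to G$.
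\end{lemma}

\begin{proof}
On the full subcategory of $\mathrm{Fun}(\Delta^1,\mathcal X)$ spanned by the epimorphisms, the source functor induces monomorphisms on mapping spaces. A lift of $F$ with given values on objects is therefore unique, and it exists as soon as each morphism lifts.
\end{proof}

\section{Norms of motivic spectra}\label{sec:norms}

Throughout this section, $p\colon T\to S$ is finite étale. For $r\geq0$, let $\Pi_r=\Pi_r(p)$ be the $S$-scheme whose $Y$-points are the ordered decompositions $Y_T=T_1\sqcup\dots\sqcup T_r$ in which each $T_i\to Y$ is surjective. It is finite étale over $S$, as one sees when $p$ is a fold map. We have $\Pi_0\sqcup\Pi_1=S$, and $\Pi_r=\emptyset$ for large $r$.

\subsection{Geometric functors}

\begin{definition}
Suppose that $p$ is surjective. A morphism $\phi\colon\MS(S)\to\cD$ in $\CAlg(\PrL)$ is \emph{$p$-geometric} if $\phi(\Pi_{2+})=0$.
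\end{definition}

In this subsection we fix such a $\phi$ and set $\Phi=\phi\Sigma^\infty p_\otimes\colon\cP(T)\to\cD$. Note that $\cD$ is stable. If $Y\in\SmQP_S$ admits an $S$-morphism to $\Pi_2$, then $Y$ is a retract of $Y\times_S\Pi_2$, and so $\phi(Y_+)=0$.

\begin{lemma}\label{lem:open}
Let $U\subset Y$ be an open immersion in $\SmQP_S$. If $T_y=T\times_S\Spec\kappa(y)$ is disconnected for every $y\in Y\smallsetminus U$, then $\phi(U_+)\simeq\phi(Y_+)$.
\end{lemma}

\begin{proof}
The étale map $U\sqcup(Y\times_S\Pi_2)\to Y$ is surjective on points with values in any field, so it is a Nisnevich cover. Each term of its \v Cech nerve is the sum of $U$ and a scheme that maps to $\Pi_2$. Hence $\phi$ identifies the \v Cech nerve with the constant simplicial object $U_+$.
\end{proof}

\begin{lemma}\label{lem:colim}
The functor $\Phi$ preserves colimits.
\end{lemma}

\begin{proof}
Since $\Phi$ preserves sifted colimits, it suffices to show that it preserves finite sums of objects $X_+$ with $X\in\SmQP_T$. We have $\R_p\emptyset=\emptyset$ and $\R_p(T\sqcup T)=S\sqcup\Pi_2\sqcup S$. So $\R_p(X\sqcup X')$ is the sum of $\R_pX$, $\R_pX'$, and a scheme that maps to $\Pi_2$.
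\end{proof}

A \emph{divisorial pair} $(Y,D)$ is an $S$-scheme with a possibly empty effective Cartier divisor. A morphism $(Y',D')\to(Y,D)$ is an $S$-morphism $f$ such that $f^{-1}(D)=D'$ as closed subschemes. Given a closed immersion $Z\subset X$ in $\SmQP_T$, consider the presheaf on divisorial pairs
\[
F_{X,Z}(Y,D)=\{s\colon Y_T\to X\text{ over }T\mid s^{-1}(Z)=D_T\}.
\]

\begin{lemma}\label{lem:key}
The presheaf $F_{X,Z}$ is represented by a pair $(U,D)$ with $U,D\in\SmQP_S$. The tautological map $U/D\to\R_pX/\R_pZ$ induces an equivalence $\phi(U/D)\simeq\Phi(X/Z)$.
\end{lemma}

\begin{proof}
Let $\tilde X$ be the blowup of $\R_pX$ along the smooth closed subscheme $\R_pZ$, with exceptional divisor $\tilde Z$. The preimage of $Z$ under the tautological map $\tilde X_T\to X$ contains the Cartier divisor $\tilde Z_T$. Its ideal is thus $I_{\tilde Z_T}\cdot J$ for a unique ideal $J$ of finite type. Let $U\subset\tilde X$ be the complement of the image of the zero locus $V(J)\subset\tilde X_T$. It is a quasi-compact open subscheme. Let $D=U\cap\tilde Z$.

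By construction, the map $U_T\to X$ lies in $F_{X,Z}(U,D)$. Conversely, let $s\in F_{X,Z}(Y,D')$. As $p$ is faithfully flat, the preimage of $\R_pZ$ under the adjoint map $Y\to\R_pX$ is $D'$. This map therefore lifts uniquely to a morphism $(Y,D')\to(\tilde X,\tilde Z)$. Then $I_{D'_T}=I_{D'_T}\cdot J\cO_{Y_T}$, so $J\cO_{Y_T}$ is the unit ideal and the lift lands in $U$. Thus $(U,D)$ represents $F_{X,Z}$.

We claim that $V(J)$ contains no entire fiber of $\tilde X_T\to\tilde X$. This can be checked when $p$ is a fold map. Then $\R_pZ=\prod_jZ_j\subset\prod_jX_j$, and its ideal is the sum of the ideals of the $Z_j$. So the components $J_j\subset\cO_{\tilde X}$ of $J$ generate the unit ideal, which proves the claim.

If $y\in\tilde X\smallsetminus U$, the fiber $T_y$ meets $V(J)$ without being contained in it. It has at least two points, so it is disconnected. Lemma~\ref{lem:open} applies to $U\subset\tilde X$ and to $D\subset\tilde Z$, and we get
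\[
\phi(U/D)\simeq\phi(\tilde X/\tilde Z)\simeq\phi(\R_pX/\R_pZ)\simeq\Phi(X/Z).
\]
The second equivalence is blowup excision over $S$, and the third is Lemma~\ref{lem:colim}.
\end{proof}

\begin{proposition}\label{prop:geometric}
\leavevmode
\begin{enumerate}
\item $\Phi$ sends smooth blowup squares to pushouts.
\item If $V$ is a vector bundle on $T$ and $W=\R_pV$, then $\Phi(\iota_V)$ and $\phi(\iota_W)$ are equivalent as objects over $\phi(\sph^W)$.
\item $\Phi$ factors through a morphism $\MS(T)\to\cD$ in $\CAlg(\PrL)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $B=\Bl_ZX$, with exceptional divisor $E$. By the universal property of blowing up, $F_{B,E}\to F_{X,Z}$ is an isomorphism. By Lemma~\ref{lem:key}, $\Phi(B/E)\to\Phi(X/Z)$ is an equivalence.

(2) An element of $F_{\bar V,V_\infty}(Y,D)$ is uniquely of the form $[v:1]$, where $1$ is the canonical section of $\cO(D_T)$ and $v$ is a section of $V\otimes\cO(D_T)$ on $Y_T$ that vanishes nowhere on $D_T$. In the same way, a morphism $(Y,D)\to(\bar W,W_\infty)$ is a section of $W\otimes\cO(D)$ that vanishes nowhere on $D$. By the definition of $W$, this is a section $v$ of $V\otimes\cO(D_T)$ that does not vanish identically on any fiber $T_y$ with $y\in D$.

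The pair $(U,D)$ representing $F_{\bar V,V_\infty}$ is therefore an open subpair of $(\bar W,W_\infty)$, with $U\smallsetminus D=W$. For $y\in\bar W\smallsetminus U$, the tautological section $v$ is nonzero on the reduced scheme $T_y$ but vanishes at one of its points. Hence $T_y$ is disconnected. Consider the commutative diagram of Nisnevich sheaves of pointed sets
\[
\begin{CD}
\R_p\bar V/\R_pV_\infty @<<< U/D @>>> \bar W/W_\infty\\
@VVV @VVV @VVV\\
\R_p\bar V/(\R_p\bar V\smallsetminus0) @<<< U/(U\smallsetminus0) @>>> \bar W/(\bar W\smallsetminus0).
\end{CD}
\]
Each object in the lower row is $\sph^W$, through the common open subscheme $W$. The upper maps become equivalences under $\phi$, by Lemmas \ref{lem:key} and~\ref{lem:open}. The right column is $\iota_W$. By \eqref{eq:quot} and Lemma~\ref{lem:colim}, $\phi$ of the left column is $\Phi(\iota_V)$.

(3) The functor $\Phi$ preserves colimits and inverts Nisnevich equivalences. By (2) and (M1), $\Phi(\PP^1)\simeq\phi\Th(\R_p\A^1)$ is invertible. We conclude by (1).
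\end{proof}

\subsection{Isotropy separation}

We no longer assume that $p$ is surjective. Let $\pi_r\colon\Pi_r\to S$ be the structure map, and let $C_r$ be the realization of its \v Cech nerve. This is a subobject of the final presheaf, and $C_r\times\Pi_r=\Pi_r$. Hence the cofiber $\tilde E_r$ of $C_{r+}\to\one$ is an idempotent algebra in $\MS(S)$, and $\tilde E_r\otimes\Pi_{r+}=0$. Let $\cD_r$ be the $\infty$-category of $\pi_r^*\tilde E_{r+1}$-modules in $\MS(\Pi_r)$. Let $\psi_r\colon\MS(\Pi_r)\to\cD_r$ be the extension of scalars, and let $\phi_r=\psi_r\pi_r^*$.

Over $\Pi_r$ we have the universal decomposition $T_1\sqcup\dots\sqcup T_r$, with projections $p_i\colon T_i\to\Pi_r$ and $e_i\colon T_i\to T$.

\begin{proposition}\label{prop:separation}
The functors $\phi_r\colon\MS(S)\to\cD_r$ are jointly conservative. Each $\psi_r$ is $p_i$-geometric for all $i$. There are morphisms $\Phi_{r,i}\colon\MS(T)\to\cD_r$ in $\CAlg(\PrL)$ and symmetric monoidal equivalences
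\[
\phi_r\Sigma^\infty p_\otimes\simeq\bigotimes_{i=1}^r\psi_r\Sigma^\infty p_{i\otimes}e_i^*\simeq\bigotimes_{i=1}^r\Phi_{r,i}\Sigma^\infty.
\]
\end{proposition}

\begin{proof}
Suppose that $\phi_rM=0$ for all $r$. We show that $\pi_r^*M=0$ by descending induction, the case of large $r$ being trivial. If $\pi_{r+1}^*M=0$, then $M\otimes\Pi_{r+1,+}\simeq(\pi_{r+1})_\sharp\pi_{r+1}^*M=0$. So $M\simeq M\otimes\tilde E_{r+1}$, and $\pi_r^*M$ is the underlying object of $\phi_rM=0$. Since $\Pi_0\sqcup\Pi_1=S$, we get $M=0$.

Splitting $T_i$ into two pieces defines an $S$-morphism $\Pi_2(p_i)\to\Pi_{r+1}$. As $\psi_r$ kills $(\Pi_r\times_S\Pi_{r+1})_+$, it is $p_i$-geometric. The first equivalence follows from the functoriality of $\cP^\otimes$ on spans, and the second from Proposition~\ref{prop:geometric}(3).
\end{proof}

\subsection{The stable norm functors}

The next proof follows the equivariant principle that representation spheres are invertible once orbits are dualizable (cf.\ \cite{Cnossen}).

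\begin{lemma}\label{lem:circle}
The object $M=\Sigma^\infty p_\otimes(\sph^1)$ is invertible in $\MS(S)$.
\end{lemma}

\begin{proof}
Applying $p_\otimes$ to the simplicial circle presents $M$ as the realization of a simplicial pointed finite étale $S$-scheme. Étale-locally, the latter is a smash power of the simplicial circle. Its nondegenerate $n$-simplices other than the base point thus form a finite étale scheme $K_n$, which is empty for large $n$. The skeletal filtration of $M$ is finite, with quotients $\Sigma^nK_{n+}$. By (M3), $M$ is dualizable.

By Proposition~\ref{prop:separation}, $\phi_rM\simeq\Sigma^r\one$ is invertible. So the evaluation $M\otimes M^\vee\to\one$ becomes an equivalence under every $\phi_r$, and it is an equivalence.
\end{proof}

\begin{proposition}\label{prop:thom}
Let $V$ be a vector bundle on $T$, let $W=\R_pV$, and let $\gamma$ be any retraction of $\iota_W$ in $\MS(S)$. Then the composite
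\[
\Sigma^\infty p_\otimes\Th(V)\xrightarrow{p_\otimes\iota_V}\sph^W\xrightarrow{\gamma}\Th(W)
\]
is an equivalence. In particular, $\Sigma^\infty p_\otimes(\PP^1)$ is invertible.
\end{proposition}

\begin{proof}
We have $\pi_r^*W=\bigoplus_iW_i$ with $W_i=\R_{p_i}e_i^*V$. By Proposition~\ref{prop:separation}, Proposition~\ref{prop:geometric}(2), and (M1), there are equivalences
\[
\phi_r(p_\otimes\iota_V)\simeq\bigotimes_i\psi_r(p_{i\otimes}\iota_{e_i^*V})\simeq\bigotimes_i\psi_r(\iota_{W_i})\simeq\phi_r(\iota_W)
\]
of objects over $\phi_r(\sph^W)$. Since $\gamma\iota_W$ is the identity, the composite becomes an equivalence under every $\phi_r$. The last claim follows from (M2) and (M1).
\end{proof}

\begin{theorem}\label{thm:norm}
The functor $F=\Sigma^\infty p_\otimes$ extends uniquely to a morphism $p_\otimes\colon\MS(T)\to\MS(S)$ in $\CAlg(\Sift)$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:univ}. Condition (1) is Lemma~\ref{lem:circle} and Proposition~\ref{prop:thom}. For condition (2), consider $\phi_rF^\st$ and the composite
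\[
\cP^\st(T)\to\MS(T)\xrightarrow{\bigotimes_i\Phi_{r,i}}\cD_r.
\]
Both are symmetric monoidal and preserve sifted colimits. They agree on $\cP(T)$ by Proposition~\ref{prop:separation}, so they are equivalent. If a map becomes an equivalence in $\MS(T)$, it is therefore inverted by every $\phi_rF^\st$, and hence by $F^\st$.
\end{proof}

\subsection{Coherence and distributivity}

\begin{corollary}\label{cor:coherence}
There are a functor $\MS^\otimes\colon\Span(\Sch,\all,\fet)\to\CAlg(\Sift)$ and natural transformations $\cP^\otimes\to\MS^\otimes\to\SH^\otimes$, whose components are $\Sigma^\infty$ and $\A^1$-localization.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:epi} to $\cP^\otimes$, regarded as a functor on $\Span(\Sch,\all,\fet)\times\Delta^1$ that is constant in the second variable. At the two ends of $\Delta^1$, use the epimorphisms $\cP(S)\to\MS(S)$ and $\cP(S)\to\SH(S)$. The required factorizations are given by Theorem~\ref{thm:norm}, \cite[Proposition 4.5]{BH}, the pullback functors, and $\A^1$-localization.
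\end{proof}

The same argument shows that $\cP^\otimes\to\MS^\otimes$ factors through pointed Nisnevich sheaves.

\begin{proposition}\label{prop:dist}
Let $h\colon X\to T$ be smooth and quasi-projective. Let $f\colon\R_pX\to S$, $q\colon(\R_pX)_T\to\R_pX$, and $e\colon(\R_pX)_T\to X$ be the canonical maps. Then the distributivity transformation $f_\sharp q_\otimes e^*\to p_\otimes h_\sharp$ of \cite[\S5.2]{BH} is an equivalence of functors $\MS(X)\to\MS(S)$.
\end{proposition}

\begin{proof}
We argue as in \cite[Proposition 5.10]{BH}. Both functors preserve sifted colimits. By Proposition~\ref{prop:univ}, it suffices to evaluate on $h^*L\otimes Y_+$ with $L\in\MS(T)$ and $Y\in\SmQP_X$. The projection formula identifies this value with the tensor product of $p_\otimes L$ and the value on $Y_+$. The latter is induced by an isomorphism of schemes \cite[Lemma 5.6]{BH}.
\end{proof}

\section{Norms along nonétale morphisms}

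In this section, $p\colon T\to S$ is finite locally free.

\subsection{The case of $\MS$}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implication $(1)\Rightarrow(2)$ is clear. Section~\ref{sec:norms} proves $(3)\Rightarrow(1)$ and the additional assertions.

Assume (2). Unstable norms commute with base change, so we may assume that $S=\Spec k$ with $k$ algebraically closed. The norm along $p$ is the smash product of the norms along the components of $T$, and each factor of an invertible object is invertible. We may therefore assume that $T=\Spec B$ with $B$ local of dimension $d$ over $k$, and we must show that $d=1$.

Now $p_\otimes(\PP^1)$ is the pointed scheme $P=\R_p\PP^1$. The maps $k\to B\to k$ induce pointed maps $\sigma\colon\PP^1\to P$ and $\rho\colon P\to\PP^1$ with $\rho\sigma=\id$. As $P$ is invertible, $\sigma\rho$ is multiplication by some $\epsilon\in\pi_0\End(\one)$. Then $\rho\sigma\rho\sigma=\id$ says that $\epsilon$ acts as the identity on $\PP^1$. So $\epsilon=1$, and $\sigma$ is an equivalence in $\MS(k)$.

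The Hodge cohomology complexes $\mathrm R\Gamma(-,\Omega^n)[n]$ form a graded $\mathrm E_\infty$-algebra in Nisnevich sheaves that satisfies the projective bundle formula. They therefore define an object of $\MS(k)$, by \cite[Lemma 3.3.5]{AI} and \cite[Proposition 2.2]{AHI1}. Taking $n=0$, we get $H^1(P,\cO)\simeq H^1(\PP^1,\cO)=0$.

The morphism $\rho$ is affine, and $\rho_*\cO_P=\cO\oplus I$, where $I$ is the ideal of $\sigma$. The normal bundle of $\sigma$ is $T_{\PP^1}\otimes_k(B/k)$, so $I/I^2\simeq\cO(-2)^{d-1}$. As $H^1$ is right exact on $\PP^1$, the group $H^1(P,\cO)=H^1(\PP^1,I)$ surjects onto $k^{d-1}$. Hence $d=1$.
\end{proof}

\subsection{Existence in $\SH$}

We use the six operations, localization, and continuity for $\SH$ \cite[Appendix C]{HoyGLV}. Continuity says that, along a cofiltered limit of schemes with affine transition maps, the compact objects of $\SH(-)_\Lambda$ form a colimit. We also use two results of Elmanto and Khan \cite[Theorem 2.1.1 and Proposition 2.2.1]{EK}. If $q$ is a universal homeomorphism, then $q^*q_*\simeq\id$. If $q$ is a purely inseparable extension of fields whose characteristic is invertible in $\Lambda$, then $q^*$ is an equivalence on $\SH(-)_\Lambda$.

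\begin{lemma}\label{lem:points}
A compact object of $\SH(S)_\Lambda$ that vanishes over every residue field is zero.
\end{lemma}

\begin{proof}
Each $\Spec\kappa(s)$ is a cofiltered limit of finitely presented affine subschemes of $S$. By continuity, the object vanishes on one of them. These subschemes are constructible, so finitely many of them cover $S$. We conclude by localization.
\end{proof}

\begin{proposition}\label{prop:exist}
Condition (3) of Theorem~\ref{thm:B} implies condition (1) and the final assertions.
\end{proposition}

\begin{proof}
We may assume that every geometric fiber has $r$ points. Over a strict henselization of $S$, the scheme $T$ splits into $r$ local pieces, each flat and hence surjective. This splitting extends to an étale neighborhood, where each piece must have exactly one point in each geometric fiber. Such a splitting is locally unique up to permutation. The pieces are thus indexed by a finite étale scheme $p'\colon T'\to S$, and $p=p'q$ with $q\colon T\to T'$ a finite locally free universal homeomorphism. By (3), each residue field extension of $q$ is trivial or has characteristic invertible in $\Lambda$.

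We claim that the unit $Y\to\R_q(Y_T)$ is an equivalence in $\SH(T')_\Lambda$ for every $Y\in\SmQP_{T'}$. Its cofiber is compact and commutes with base change. By Lemma~\ref{lem:points} and \cite{EK}, it suffices to show that the cofiber vanishes over $\kappa(t)$ for each $t\in T$. There $q$ has a section, which is a nilpotent immersion. It induces a retraction $\R_q(Y_T)\to Y$ that is a composite of vector bundle torsors. This proves the claim.

It follows that $\Sigma^\infty\to\Sigma^\infty q_\otimes q^*$ is an equivalence of symmetric monoidal functors $\cP(T')\to\SH(T')_\Lambda$. In particular, $q_\otimes(\A^1/\Gm)$ becomes invertible. The functor $q_\otimes=q_*$ preserves colimits and motivic equivalences, so it extends to a morphism $q_\otimes\colon\SH(T)_\Lambda\to\SH(T')_\Lambda$ in $\CAlg(\PrL)$ with $q_\otimes q^*\simeq\id$. Hence $q_\otimes\simeq q_\otimes q^*q_*\simeq q_*$.

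The functor $p'_\otimes$ of \cite{BH} descends to $\Lambda$-localizations. Indeed, it preserves filtered colimits, and $p'_\otimes(n)$ is a unit once $n$ is inverted \cite[Lemma 12.9]{BH}. The composite $p'_\otimes q_*$ is the required extension. It is unique because $\cP(T)\to\SH(T)_\Lambda$ is an epimorphism in $\CAlg(\Sift)$.
\end{proof}

\subsection{Nonexistence in $\SH$}

Let $E_p=\Sigma^\infty p_\otimes(\A^1/\Gm)\in\SH(S)_\Lambda$. This object is compatible with base change. Let $W=\R_p\A^1$, and let $N\subset W$ be the closed subset of fiberwise nilpotent sections of $\cO_T$, with its reduced structure. By \eqref{eq:quot}, $E_p=W/(W\smallsetminus N)$. For $f\colon Y\to S$ separated of finite type, put $c(Y)=f_!\one$. By localization and the equivalence $f_!\simeq f_\sharp\Sigma^{-W}$ for $f\colon W\to S$, we have
\[
E_p\simeq\sph^W\otimes c(N).
\]
Case (b) of the next lemma generalizes \cite[Remark 4.8]{BH}, where the norm of the sphere is also split into two summands.

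\begin{lemma}\label{lem:obstruction}
Let $S=\Spec R$ and $T=\Spec B$. Then $E_p$ is not dualizable in either of the following cases.
\begin{enumerate}
\item[(a)] $R=k$ is a field of characteristic $\ell\notin\Lambda^\times$, and $k'/k$ is purely inseparable of degree $\ell$. Every residue field of $B$ is $k$ or $k'$, and $k'$ occurs.
\item[(b)] $R$ is a discrete valuation ring with residue field $k'$. The residue field extensions of $p$ are separable, and its two geometric fibers have different numbers of points.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\colon\Spec k'\to S$ and $A=g_*\one$. Since $g^*g_*\simeq\id$, the algebra $A$ is idempotent and $g^*(\one\to A)$ is an equivalence. The nilradical $\mathfrak n\subset B$ is a saturated $R$-submodule, so it defines a subbundle $N_0\subset W$ contained in $N$. We make two observations.

First, for every $y\in N\smallsetminus N_0$, the map $\Spec\kappa(y)\to S$ factors through $g$. Indeed, $y$ gives a nonzero nilpotent element of $(B/\mathfrak n)\otimes_R\kappa(y)$. In case (a), this forces $k'\otimes_k\kappa(y)$ to be nonreduced, so that $k'$ embeds in $\kappa(y)$. In case (b), the generic fiber of $B/\mathfrak n$ is étale, so $y$ lies over the closed point. By \cite[Proposition B.3]{BH}, the map $\one\to A$ becomes an equivalence on $N\smallsetminus N_0$. The projection formula now gives $c(N\smallsetminus N_0)\simeq c(N\smallsetminus N_0)\otimes A$. So the square
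\[
\begin{CD}
c(N) @>>> c(N_0)\\
@VVV @VVV\\
c(N)\otimes A @>>> c(N_0)\otimes A
\end{CD}
\]
is cartesian.

Second, the reduction of $B\otimes_Rk'$ is étale over $k'$. The reduction of $N_{k'}$ is thus the linear subspace $\A^b$ defined by the nilradical of $B\otimes_Rk'$. It strictly contains $(N_0)_{k'}=\A^a$, because $(B/\mathfrak n)\otimes_Rk'$ is not reduced. This is clear in case (a). In case (b), the special fiber of $B/\mathfrak n$ would otherwise be étale of the same degree as its generic fiber.

The lower map of the square is therefore $g_*$ of the restriction $c(\A^b)\to c(\A^a)$. This restriction is a twist of $\A^b_+\to\A^b/(\A^b\smallsetminus\A^a)$, which is null since the complement has a rational point. It follows that $c(N)\otimes A\simeq\Sigma^{-2b,-b}A$ is a retract of $c(N)$.

Suppose that $E_p$ is dualizable. Then so is $A$. Let $Q$ be the cofiber of $\one\to A$. As $A^\vee$ is an $A$-module and $A\otimes Q=0$, we have $\Map(A,Q)\simeq\Map(\one,A^\vee\otimes Q)\simeq *$. Hence $\one\to A$ has a section.

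We now test against homotopy $\K$-theory, which agrees with $\K$-theory on $R$ and $k'$. In case (a), the map $\K_1(k)\otimes\Lambda\to\K_1(k')\otimes\Lambda$ must be surjective. This is false, as $k'^\times/k^\times$ is a nonzero $\mathbb F_\ell$-vector space. In case (b), the projection onto $A$ is an endomorphism of $\one$ that restricts to $1$ at the closed point and to $0$ at the generic point. Its image in $\K_0(R)\otimes\Lambda=\Lambda$ is then both $1$ and $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implication $(1)\Rightarrow(2)$ is clear. By Proposition~\ref{prop:exist}, it remains to prove $(2)\Rightarrow(3)$. Note that (2) is stable under base change.

Suppose that some residue field extension of $p$ is inseparable, of characteristic $\ell\notin\Lambda^\times$. Base change to a separable closure $k_0$ of the corresponding residue field of $S$. The residue fields of $T$ are then purely inseparable over $k_0$, and their compositum $k'$ is not $k_0$. Choose $k_0\subset k\subset k'$ with $[k':k]=\ell$. The base change of $p$ to $k$ contradicts Lemma~\ref{lem:obstruction}(a).

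For the other condition, write $S$ as a cofiltered limit of schemes of finite type over $\Z$ with affine transition maps. The morphism $p$ descends to a finite stage. The object $E_p$ and its dual are compact, so the duality descends as well. We may thus assume that $S$ is noetherian.

The number of points in the geometric fibers is a constructible function \cite[IV, 9.7.9]{EGA}. If it is not locally constant, it changes along a specialization, which is covered by a discrete valuation ring \cite[II, 7.1.9]{EGA}. After an extension of discrete valuation rings that suitably enlarges the fraction field and the residue field, the residue field extensions of $p$ become trivial. This contradicts Lemma~\ref{lem:obstruction}(b).
\end{proof}

By conditions (1) and (2), the morphisms in Theorem~\ref{thm:B} are stable under composition and base change. By Lemma~\ref{lem:epi}, $\SH^\otimes_\Lambda$ extends to the spans whose forward leg lies in this class.

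\section{Normed motivic spectra}

We now prove Theorem~\ref{thm:C}. From here on, $p\colon T\to S$ is finite étale.

\subsection{Algebraic $\K$-theory}

We follow an approach proposed by Mathew for $\SH$ \cite[Remark 15.24]{BH}. What it requires is a direct proof that the norm of the Bott element is a unit.

\begin{proposition}
The spectrum $\KGL$ is a normed spectrum in $\MS$ over $\Sch$.
\end{proposition}

\begin{proof}
Norms of line bundles make $S\mapsto(\Pic_S)_+$ a section of $\cP^\otimes$ \cite[Remark 15.24]{BH}. Its image $A$ in $\MS^\otimes$ is cocartesian over backward morphisms, because $\Pic$ is the Zariski sheafification of $\mathrm B\Gm$. Let $\beta=1-[\cO(-1)]\colon\PP^1\to A$. By the Snaith theorem of Annala and Iwasa, $A[\beta^{-1}]\simeq\KGL$ \cite[Theorem 5.3.3]{AI}.

By \cite[Proposition 12.6(2)]{BH}, $A[\beta^{-1}]$ is normed provided that, for all $p$, the class
\[
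\nu_p(\beta)\colon p_\otimes\PP^1\xrightarrow{p_\otimes\beta}p_\otimes A_T\to A_S\to\KGL_S
\]
is a unit in the Picard-graded homotopy ring. The proof of that implication applies to $\MS^\otimes$. It only uses that the fibers are stable and compactly generated, that pullbacks preserve colimits, and that norms preserve sifted colimits.

By Proposition~\ref{prop:thom} and the Thom isomorphism, $\KGL_S\otimes p_\otimes\PP^1\simeq\KGL_S$. The module map defined by $\nu_p(\beta)$ is thus multiplication by an element $u\in\K_0(S)$. On an étale cover where $p$ is a fold map, $\nu_p(\beta)$ is a power of $\beta$, so $u$ has rank $\pm1$ everywhere. Zariski-locally $u$ is equal to its rank. Hence the module map is an equivalence.
\end{proof}

\subsection{Algebraic cobordism}

We need the equivalences $p_\otimes\Th(V)\simeq\Th(\R_pV)$ to be coherent. We achieve this by characterizing $\Th(V)$ as a summand of $\sph^V$, using the action of $\Gm$ by scaling.

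Let $G=\Sigma^\infty(\Gm)_+$, a commutative algebra in $\MS(S)$. By smooth base change and the projection formula,
\[
\cA(S)=\lim_{[n]\in\Delta}\MS(S\times\Gm^n)
\]
is the $\infty$-category of $G$-modules. This formula makes $\cA$ a functor on $\Span(\Sch,\all,\fet)$, with a conservative natural transformation $\cA\to\MS^\otimes$. The scaling action lifts $\iota_V$ to $\cA(S)$.

We use the following results of Hoyois. Let $\A^1_0=\PP^1\smallsetminus\infty$ and $\A^1_\infty=\PP^1\smallsetminus0$, regarded as monoids containing $\Gm$. There is an idempotent $e\in\pi_0\Map(\one,G)$ with augmentation $1$, and the canonical maps give an equivalence of rings
\begin{equation}\label{eq:hoyois}
G\simeq G[e^{-1}]\times_{\one}\A^1_{0+}\times_{\one}\A^1_{\infty+}
\end{equation}
\cite[Construction 2.2]{HoySphere}. Let $\langle t\rangle\in\pi_0\End(\one_{\Gm})=\pi_0\Map(G,\one)$ be the action of the universal unit on $\PP^1$. Then $\langle t\rangle^2=1$ in $\pi_0\End(\one_{\Gm})$. Moreover, the formula $\langle t\rangle=1+\eta[t]$ shows that $\langle t\rangle\colon G\to\one$ factors through $G[e^{-1}]$ \cite[Theorem 1.2 and Lemma 3.2]{HoySphere}.

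\begin{lemma}\label{lem:summand}
The idempotent $e$ acts as the identity on $\Th(V)$ and as zero on the cofiber of $\iota_V$.
\end{lemma}

\begin{proof}
The first assertion is Zariski-local, so let $V=\cO^n$. By (M1), the action of $G$ on the invertible object $\Th(V)$ is given by $\langle t\rangle^n$, which is $1$ or $\langle t\rangle$. Both maps $G\to\one$ factor through $G[e^{-1}]$, so both send $e$ to $1$.

The cofiber of $\iota_V$ is the suspension of $(\bar V\smallsetminus0)/V_\infty$. The action $t\cdot[v:u]=[v:t^{-1}u]$ on $\bar V\smallsetminus0$ extends to $\A^1_\infty$, and the absorbing element $\infty$ maps $\bar V\smallsetminus0$ into $V_\infty$. So the idempotent $[\infty]$ acts as zero on the quotient. Inverting $[\infty]$ in $\A^1_{\infty+}$ gives the augmentation, so \eqref{eq:hoyois} shows that $e$ maps to $[\infty]$.
\end{proof}

Let $\Vect(S)$ be the groupoid of vector bundles on $S$, and let $\K(S)$ be the $\K$-theory space. Both are functors on spans via pushforward.

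\begin{proposition}\label{prop:J}
There is a natural transformation $j\colon\K\to\Pic(\MS)$ on $\Span(\Sch,\all,\fet)$ whose underlying map of presheaves is the $\mathrm J$-homomorphism of \cite[\S7]{AHI1}.
\end{proposition}

\begin{proof}
The map $V\mapsto\sph^V$ is natural on spans \cite[\S16.2]{BH}. By étale descent \cite[Corollary C.13]{BH}, so is the map $\Vect(S)\to\lim_n\Vect(S\times\Gm^n)$ given by scaling. Hence $V\mapsto\sph^V$ lifts to a natural transformation $\Vect\to\cA$.

Let $\cG(S)$ be the space of pairs $(V,\ M\to\sph^V)$, where $V\in\Vect(S)$ and the map in $\cA(S)$ exhibits $M$ as the summand on which $e=1$. The idempotent $e$ splits $\cA(S)$ as a product, so $\cG(S)\to\Vect(S)$ is an equivalence. By Lemma~\ref{lem:summand}, its inverse is $V\mapsto\iota_V$. In particular, $\cG$ is stable under pullbacks.

We claim that $\cG$ is stable under norms. Let $W=\R_pV$, and let $\gamma\colon\sph^W\to\Th(W)$ be the projection onto the summand where $e=1$. By Proposition~\ref{prop:thom} and the conservativity of $\cA(S)\to\MS(S)$, the composite $\gamma\circ p_\otimes(\iota_V)$ is an equivalence in $\cA(S)$. So $e$ acts as the identity on $p_\otimes\Th(V)$, and $p_\otimes(\iota_V)$ is the inclusion of that summand. This proves the claim.

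Thus $\cG$ is a functor on spans, and sending a pair to $M$ defines $\Vect\simeq\cG\to\Pic(\MS)$. The target is a Zariski sheaf of grouplike $\mathrm E_\infty$-spaces. As in \cite[\S16.2]{BH}, group completion and right Kan extension from affine schemes yield $j$.

It remains to compare $j$ with the map $J$ of \cite{AHI1}. Both are symmetric monoidal and restrict to $V\mapsto\Th(V)$ on $\Vect$. By (M1), the equivalence $J(V)\otimes J(V')\simeq J(V\oplus V')$ lies over $\sph^{V\oplus V'}$. It is natural, hence equivariant for scaling. It is therefore a path in a fiber of $\cG\to\Vect$, as is the corresponding equivalence for $j$. These fibers are contractible, so the two equivalences agree naturally.

Consequently $j$ and $J$ agree on the telescope of $-\oplus\cO\colon\Vect\to\Vect$. On affine schemes, the map from this telescope to $\K$ is a plus construction. It is acyclic, hence an epimorphism of spaces. So $j\simeq J$ on affine schemes, and on all schemes by Zariski descent.
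\end{proof}

\begin{proposition}
The spectrum $\MGL$ is a normed spectrum in $\MS$ over $\Sch$.
\end{proposition}

\begin{proof}
Let $\K^\circ\subset\K$ be the rank $0$ part. By the definition in \cite{AHI1} and Proposition~\ref{prop:J}, $\MGL_S$ is the colimit of $f_\sharp j(\xi)$ over all smooth $f\colon X\to S$ and all $\xi\in\K^\circ(X)$. By Zariski descent, we may restrict to quasi-projective $X$.

The construction of \cite[\S16.3]{BH} makes such Thom spectra functorial on spans. Its input is a product-preserving functor from spans to $\CAlg(\Sift)$, with left adjoints $f_\sharp$ satisfying smooth base change and distributivity. For $\MS^\otimes$, this input is provided by Corollary~\ref{cor:coherence} and Proposition~\ref{prop:dist}. Applying \cite[Proposition 16.17]{BH} to $j|\K^\circ$ makes $S\mapsto\MGL_S$ a section of $\MS^\otimes$. It is cocartesian over backward morphisms because $\K^\circ$ is stable under base change up to Zariski equivalence \cite[Lemma 16.12]{BH}.
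\end{proof}

\end{document}
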